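\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\Dw}{\mathcal D_\omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\tl}{\mathtt l}
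\newcommand{\sD}{\mathsf D}
\newcommand{\sr}{\mathsf r}
\newcommand{\ob}{\overline\omega}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\textbf{A short construction of stable quasi-periodic solutions\\ for quasi-linear generalized KdV equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Giuliani's theorem on small amplitude, linearly stable, quasi-periodic solutions of quasi-linear Hamiltonian generalized KdV equations. A finite rank term added to the linearized operator makes its tangential directions hyperbolic, so the operator can be diagonalized on the whole phase space, in the original variables. A single Newton iteration then produces the solution together with this diagonalization. No nonlinear normal form, action-angle variables, separate reducibility scheme or twist condition is needed.
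\end{abstract}

\tableofcontents

\section{Introduction}
We consider, for real functions with zero average on $\T=\R/2\pi\Z$, the equation
\begin{equation}\label{KdV}
u_t=\pa_x\nabla H(u),\qquad \nabla H(u)=-u_{xx}+f_u(x,u,u_x)-\pa_x\big(f_{u_x}(x,u,u_x)\big).
\end{equation}
The Hamiltonian is $H(u)=M_x[\frac12u_x^2+f(x,u,u_x)]$, where $M_x$ is the average in $x$. The density $f\in C^q(\T\times\R^2;\R)$ has the form
\begin{equation}\label{f}
f=c_1u_x^3+c_2u_x^2u+c_3u^3+c_4u_x^4+c_5u_x^3u+c_6u_x^2u^2+c_7u^4+f_5(u,u_x)+f_{\ge6}(x,u,u_x),
\end{equation}
where $f_5$ is a homogeneous polynomial of degree five and $f_{\ge 6}$ vanishes to order six at $u=u_x=0$. The nonlinearity is quadratic and contains three derivatives, and all the linear frequencies $j^3$ are integers.

KAM theory for semilinear perturbations of KdV is due to Kuksin \cite{K} and Kappeler-P\"oschel \cite{KP}. Quasi-linear perturbations were first treated by Baldi-Berti-Montalto \cite{Airy,KdV,mKdV}, and Giuliani \cite{G} extended their method to \eqref{KdV}-\eqref{f}. That proof combines a weak Birkhoff normal form, action-angle variables, the symplectic decoupling of Berti-Bolle \cite{BB}, the regularization of a projected linear operator, and a KAM reducibility scheme run inside each step of a Nash-Moser scheme. The method was developed further in \cite{CFP,FGP,BKM}. Alazard-Shao \cite{AS} avoid Newton schemes for a class of forced hyperbolic systems. We know of no other proof of the theorem of \cite{G}.

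The proof given here is self-contained, apart from the classical estimates for products and compositions of functions.

\subsection{Main result}
Let $j_1,\dots,j_\nu$ be distinct positive integers, the \emph{tangential sites}, and put
\[
S^+:=\{j_1,\dots,j_\nu\},\qquad S:=S^+\cup(-S^+),\qquad \bj:=(j_1,\dots,j_\nu),\qquad \ob:=(j_1^3,\dots,j_\nu^3).
\]
As in \cite{G}, a property holds for a \emph{generic} choice of the sites if it holds for all $\bj$ outside the zero set of a non-zero polynomial. One such property is
\begin{itemize}
\item[$(\mathtt S)$] if $a_1,\dots,a_4\in S$ and $\sum a_i\ne0$, then $\sum a_i^3\neq(\sum a_i)^3$.
\end{itemize}
The coefficients of $f$ enter through
\begin{gather*}
\mathsf A:=24c_4-48c_1^2,\qquad \mathsf B:=4c_6-\tfrac{16}3c_2^2,\qquad \mathsf C:=24c_7-16c_2c_3,\\
\sD(X):=(24c_1^2-12c_4)X^2+(\tfrac{14}3c_2^2-4c_6)X+4c_2c_3-12c_7-\frac{6c_3^2}{X},\qquad
\sr(X):=\frac{\mathsf BX+\mathsf C}{\sD(X)}.
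\end{gather*}

\begin{defi}
The coefficients are \emph{resonant} if $c_3=c_7=2c_1^2-c_4=7c_2^2-6c_6=0$, that is, if $\sD\equiv0$. Non-resonant coefficients are \emph{exceptional} if $\sr(\infty)=-1/\nu$, or if $\sr$ is a non-zero rational constant.
\end{defi}

Theorem 1.3 of \cite{G} assumes non-resonance and the two conditions
\[
(\mathtt C1)\quad (7-16\nu)c_2^2\ne6(1-2\nu)c_6,\qquad
(\mathtt C2)\quad \nu\,\frac{3c_6-4c_2^2}{9c_4-18c_1^2}\notin\{j^2+jk+k^2:\ j,k\in\Z\setminus\{0\},\ j\ne k\}.
\]
The quotient in $(\mathtt C2)$ is defined only if $c_4\ne2c_1^2$. In that case $\sr(\infty)=0$, so the coefficients are not exceptional.

Let $H^s_0$ be the complex Sobolev space of functions on $\T$ with zero average, and let $H^s_\perp$ be the subspace of functions with no Fourier modes in $S$.

\begin{defi}\label{stable}
A solution $u(\omega t,x)$ is \emph{linearly stable} in $H^s$ if there are linear coordinates $(\theta,y,k)\in\mathbb C^\nu\times\mathbb C^\nu\times H^s_\perp$ on $H_0^s$, depending on $\ph\in\T^\nu$, with the following properties. The coordinate map and its inverse are bounded uniformly in $\ph$. The space $\{y=0,k=0\}$ is spanned by the $\pa_{\ph_i}u$. The linearized equation reads
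\[
\dot\theta=\ell(\omega t)[y,k],\qquad \dot y=0,\qquad \dot k_j+\rho(\omega t)\mu_jk_j=0,\quad \mu_j\in\ii\R,
\]
where $\ell(\ph)$ is linear and uniformly bounded, and $\rho=1+\omega\cdot\pa_\ph\alpha>0$ for a real function $\alpha$ on $\T^\nu$.
\end{defi}
Thus the actions $y$ and the norm $\|k\|_{H^s}$ are constant, and the normal equations have constant coefficients in the time $t+\alpha(\omega t)$. This is the stability statement of \cite[Section 9.2]{G}, with the forcing term removed.

\begin{teor}\label{main}
Given $\nu,s\in\mathbb N$, let $f\in C^q$ be as in \eqref{f}, with $q=q(\nu,s)$ large. Suppose that the coefficients are non-resonant and satisfy $(\mathtt C1)$-$(\mathtt C2)$ or, more generally, that they are non-resonant and not exceptional. Then, for a generic choice of the sites, there is a Cantor-like set of amplitudes $\xi\in\R^\nu_+$, with density $1$ at $\xi=0$, for which \eqref{KdV} has a quasi-periodic solution
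\begin{equation}\label{sol}
u=\sum_{i=1}^\nu2\sqrt{j_i\xi_i}\,\cos(\omega_it+j_ix)+o(\sqrt{|\xi|}),\qquad \omega=\ob+O(|\xi|).
\end{equation}
The vector $\omega$ is diophantine, the remainder is measured in $H^s(\T^{\nu+1})$, and the solution is linearly stable in $H^s$.
\end{teor}

The conditions on the sites are explicit. Put $\sr_i:=\sr(j_i^2)$, $\Sigma_0:=1+\sum_i\sr_i$ and $\Sigma_1:=\sum_ij_i^2\sr_i$.

\begin{defi}
The set $S$ is \emph{admissible} if $(\mathtt S)$ holds and
\begin{itemize}
\item[$(\mathtt A1)$] $\sD(j_i^2)\ne0$ for all $i$, and $\Sigma_0\ne0$;
\item[$(\mathtt A2)$] there are no $l\in\Z^\nu\setminus\{0\}$ and $j,k\in\Z\setminus S$ such that $\ob\cdot l=j^3-k^3$ and $l_ij_i+(\bj\cdot l-j+k)\,\sr_i=0$ for all $i$.
\end{itemize}
\end{defi}

\begin{teor}\label{adm}
For arbitrary coefficients, the conclusion of Theorem \ref{main} holds for every admissible $S$.
\end{teor}

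Theorem \ref{main} follows from Theorem \ref{adm} and Lemma \ref{generic}. We add two comments on the hypotheses.
\begin{itemize}
\item By \eqref{sums} below, $(\mathtt A2)$ holds if $\Sigma_1/\Sigma_0\ne j^2+jk+k^2$ for all distinct $j,k\in\Z\setminus S$. This condition and $\Sigma_0\neq0$ are, in our notation, the assumptions $(\mathtt H2)$ and $(\mathtt H1)$ on which the measure estimates of \cite{G} rest. For mKdV one has $\sr\equiv-2$ and recovers the condition of \cite{mKdV}.
\item One could enlarge the statement of \cite{G} by declaring $(\mathtt C2)$ true whenever its denominator vanishes. Theorem \ref{main} covers these further coefficients too, unless they are exceptional. For exceptional coefficients we prove only Theorem \ref{adm}, and we do not claim genericity. The argument of \cite{G} does not give it either. For example, $\nu=1$ and $f=3u_x^2u+6u_x^2u^2$ satisfy non-resonance and $(\mathtt C1)$, but $\sr\equiv-4/3$ and $\Sigma_1/\Sigma_0=4j_1^2$. So $(\mathtt H2)$ fails at $j=-k=2j_1$ for every site $j_1$.
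\end{itemize}

We now describe the proof and the origin of its ingredients.

\medskip\noindent\textbf{Bifurcation analysis.} Four terms of a Lindstedt series give the approximate solution. One pair of identities, \eqref{G}, yields both the tangential and the normal frequencies. Genericity follows from an integrality argument which treats all resonances at once.

\medskip\noindent\textbf{Hyperbolic tangential directions.} The linearized operator $L$ has a Jordan block along the torus and the conjugate actions. In \cite{KdV,G} this block is split off by nonlinear changes of coordinates, and the resulting projectors and remainders have to be followed through the whole reduction. Here we add to $L$ a term $\e^2K$ of rank $2\nu$, which moves the eigenvalues of the block off the imaginary axis. This is the main simplification. It is an analogue of the deflation of matrix eigenvalues of Wielandt and Brauer \cite{Br}. An inverse of $L+\e^2K$ solves the Newton equation for $L$, by the approximate isotropy and the triangular structure known from \cite{LGJV,BB}.

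\medskip\noindent\textbf{Reduction.} We use the changes of variables of \cite{Airy,KdV}. With no projector on the normal modes, they amount to one diffeomorphism of $\T^{\nu+1}$ and one operator of order $-1$. Their terms of order $\e^2$ are never computed, because the eigenvalues can be read from the original operator.

\medskip\noindent\textbf{A single iteration.} The solution, its frequency, the changes of variables and the eigenvalues are the unknowns of one equation, which contains no small divisors. We solve it by a Nash-Moser scheme with approximate inverses, as in Zehnder \cite{Z}. Correcting a torus together with its Floquet data goes back to Moser \cite{M}; see also \cite{LV,CFH}. The closest scheme we know is that of the recent preprint \cite{KG} on reversible quasi-linear Klein-Gordon equations, where the torus, two transport equations and the normal reduction are corrected in triangular order. Our diagonalizing map need not be real or symplectic: stability is recovered at the end by Krein's signature argument.

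\section{Preliminaries}
\subsection{Functional setting}
We replace $\xi$ by $\e^2\xi$, with $\xi\in\cQ:=[\delta,1]^\nu$ and $\delta\in(0,1)$ fixed. Constants, including those implied by $\lesssim$, may depend on $f,S,\delta$ and on regularity indices. They never depend on $\e$ or on the number $\gamma$ introduced later. The letter $\sigma$ denotes losses of derivatives, which depend only on $\nu$. We write $\Dw:=\omega\cdot\pa_\ph$, $\pi_0:=I-M_x$, $|l|:=\sum|l_i|$, $\langle l\rangle:=1+|l|$ and $\langle l,j\rangle:=1+|l|+|j|$.

\medskip\noindent\textbf{Norms.} Let $g(\ph,x)$ be a function on $\T^{\nu+1}$. Let $A(\ph)$ be a family of operators on functions of $x$ with zero average, with matrix entries $\sum_lA_{jk}(l)e^{\ii l\cdot\ph}$, $j,k\ne0$. For integers $s\ge0$ put
\[
\|g\|_s:=\sum_{l,j}\langle l,j\rangle^s|g_{lj}|,\qquad |A|_s:=\sum_{l,m}\langle l,m\rangle^s\sup_{j-k=m}|A_{jk}(l)|.
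\]
Then $\|g\|_{C^s}\lesssim\|g\|_s\lesssim\|g\|_{C^{s+\nu+2}}$. The triangle inequality for the weights gives
\[
|AB|_s\lesssim|A|_s|B|_0+|A|_0|B|_s,
\]
and the analogous bounds for $\|gh\|_s$, for $\|Ah\|_s$, and for the norm $|\cdot|_s$ of the operator $h\mapsto g_1M_x[g_2h]$. Identifying $g$ with a multiplication operator and using $|j/k|\le1+|j-k|$, we also have
\begin{equation}\label{op}
|\pi_0g|_s\le\|g\|_s,\qquad |\pa_xA\pa_x^{-1}|_s+|[\pa_x,A]|_s\lesssim|A|_{s+1},\qquad \sup_\ph\|A(\ph)\|_{H^s_0\to H^s_0}\lesssim|A|_s.
\end{equation}
Let $\Pi_N$ keep the terms of weight at most $N$ in these sums. For both norms,
\begin{equation}\label{smooth}
\|\Pi_Ng\|_{s+s'}\le N^{s'}\|g\|_s,\qquad\|(I-\Pi_N)g\|_s\le N^{-s'}\|g\|_{s+s'}.
\end{equation}

\noindent\textbf{Tame maps.} Let $z$ be a finite list of numbers, functions and operators. A map $\mathcal G(\e,\xi,z)$ is \emph{tame} if, for every $k\geq0$, there is $\sigma=\sigma(k,\nu)$ such that its $k$-th differential in $(\e,\xi,z)$ satisfies
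\begin{equation}\label{tame}
\|d^k\mathcal G[h_1,\dots,h_k]\|_s\lesssim(1+\|z\|_{s+\sigma})\prod_i\|h_i\|_\sigma+\sum_i\|h_i\|_{s+\sigma}\prod_{m\ne i}\|h_m\|_\sigma
\end{equation}
for $s\le q-\sigma$, $\xi\in\cQ$ and $|\e|+\|z\|_\sigma$ small. Only finitely many maps and values of $k$ will be used. If $\mathcal G$ is linear in one argument, that argument need not be small.

Products, derivatives, averages, $\pa_x^{-1}$, the operations in \eqref{op} and inversion by a Neumann series are tame. Compositions of tame maps are tame. We also use the classical estimates, valid for $s\ge1$,
\begin{align*}
\|g(\cdot,u(\cdot))\|_{C^s}&\lesssim\|g\|_{C^s}(1+\|u\|_{C^s})&&\text{if }\|u\|_{C^0}\le1,\\
\|g\circ(\mathrm{id}+\psi)^{\pm1}\|_{C^s}&\lesssim\|g\|_{C^s}+\|\psi\|_{C^s}\|g\|_{C^1}&&\text{if }\|\psi\|_{C^1}\le1/2;
\end{align*}
see \cite[Part II, \S2]{H}. The differentials of these two operations are built from the same operations. Hence substitution into $f$ and its derivatives is tame, and so is $(g,\psi)\mapsto g\circ(\mathrm{id}+\psi)^{\pm1}$.

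From now on $O(\e^n)$ means $\e^n$ times a tame map. By Taylor's formula, a tame map which vanishes to order $n$ at $\e=0$ is $O(\e^n)$.

\medskip\noindent\textbf{Lipschitz families.} The norm of a family depending on $\xi\in\cO\subset\cQ$ is the supremum of the norm plus the Lipschitz constant in that norm. By the mean value theorem and \eqref{tame} for $k+1$, the bound \eqref{tame} also holds for families, with a larger $\sigma$.

\subsection{Hamiltonian identities}
We look for $\omega\in\R^\nu$ and a real function $u(\ph,x)$, with $M_x[u]=0$, such that
\[
F(u,\omega):=\Dw u-\pa_x\nabla H(u)=0.
\]
The linearized operator is
\begin{equation}\label{L}
Lh=\Dw h+\pa_x\big(\pa_x(a_1h_x)+a_0h\big),\qquad a_1:=1+f_{u_xu_x},\quad a_0:=\pa_x(f_{uu_x})-f_{uu}.
\end{equation}
The symplectic form $\Omega(g,h):=M_x[(\pa_x^{-1}g)h]$ is extended bilinearly to complex functions. Its value is a function of $\ph$.

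\begin{lem}\label{ham}
For all $u,\omega$ we have $L\pa_{\ph_i}u=\pa_{\ph_i}F$ and
\begin{equation}\label{cons}
\Dw\Omega(g,h)=\Omega(Lg,h)+\Omega(g,Lh).
\end{equation}
The functions $\Omega(\pa_{\ph_i}u,\pa_{\ph_k}u)$ and $\Omega(\pa_{\ph_i}u,F)$ have zero average in $\ph$.
\end{lem}
\begin{proof}
The first identity is the chain rule, and \eqref{cons} is the symmetry of $\pa_xa_1\pa_x+a_0$. The average of $\Omega(\pa_{\ph_i}u,\pa_{\ph_k}u)$ is antisymmetric in $i,k$. It equals the average of $-\Omega(u,\pa_{\ph_i}\pa_{\ph_k}u)$, which is symmetric, so it vanishes. Finally, $\Omega(\pa_{\ph_i}u,F)=\Omega(\pa_{\ph_i}u,\Dw u)+\pa_{\ph_i}H(u)$.
\end{proof}

\section{Bifurcation analysis}
\subsection{The approximate solution}
Let $\tl:S\to\Z^\nu$ be the odd map which sends $j_i$ to the $i$-th basis vector. Put $e_l:=e^{\ii l\cdot(\ph+\bj x)}$ and
\[
\cT_n:=\operatorname{span}\{e_l:\ l=\tl(a_1)+\dots+\tl(a_n),\ a_i\in S\}.
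\]
Then $\cT_m\cT_n\subset\cT_{m+n}$ and $\cT_n\subset\cT_{n+2}$. With $I_{\pm j_i}:=j_i\xi_i$, let
\[
v:=\sum_{a\in S}\sqrt{I_a}\,e_{\tl(a)}=\sum_i2\sqrt{j_i\xi_i}\cos(\ph_i+j_ix).
\]
The operator $\cN_0:=\mathcal D_{\ob}+\pa_x^3$ multiplies $e_l$ by $\ii(\ob\cdot l-(\bj\cdot l)^3)$, so it vanishes on $\cT_1$. We shall use the identity
\begin{equation}\label{cubes}
a^3+b^3+k^3-(a+b+k)^3=-3(a+b)(a+k)(b+k).
\end{equation}

By \eqref{f}, the second differential of $\nabla H$ at $0$ sends $(e^{\ii ax},e^{\ii bx})$ to $T(a,b)e^{\ii(a+b)x}$. The third sends $(e^{\ii jx},e^{\ii ax},e^{-\ii ax})$ to $Q(j,a)e^{\ii jx}$. Here
\begin{align*}
T(a,b)&=6\ii c_1ab(a+b)+2c_2(a^2+ab+b^2)+6c_3,\\
Q(j,a)&=24c_4j^2a^2+4c_6(j^2+a^2)+24c_7.
\end{align*}
Note that $T(j+a,-a)=\overline{T(j,a)}$. Expanding the squares gives
\begin{equation}\label{G}
\begin{aligned}
Q(j,a)-\frac{|T(j,a)|^2-|T(j,-a)|^2}{3ja}&=\mathsf Aj^2a^2+\mathsf B(j^2+a^2)+\mathsf C=:G(j,a),\\
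\frac{Q(j,j)}2-\frac{|T(j,j)|^2}{6j^2}&=G(j,j)+\sD(j^2).
\end{aligned}
\end{equation}
(The arXiv version of \cite{G} has $12c_2c_3$ where $\sD$ has $4c_2c_3$. This does not affect the notion of resonance.) Define
\begin{equation}\label{freq}
\varpi(j):=j^3+\e^2j\sum_{a\in S^+}G(j,a)I_a,\qquad \omega^0_i:=\varpi(j_i)+\e^2j_i\sD(j_i^2)I_{j_i}.
\end{equation}

\begin{lem}\label{approx}
Assume $(\mathtt S)$. There are real $v_n\in\cT_n$, smooth in $\xi$ and with zero $x$-average, such that $u^0:=\e v+\e^2v_2+\e^3v_3+\e^4v_4$ satisfies $F(u^0,\omega^0)=O(\e^5)$.
\end{lem}
\begin{proof}
The term $f_{\ge6}$ contributes $O(\e^5)$. So, for $n=2,3,4$, the coefficient of $\e^n$ in $F$ is $\cN_0v_n+g_n$, where $g_n\in\cT_n$ is real, has zero $x$-average, and is determined by $\omega^0$ and the previous terms.

For $n=2,4$, the operator $\cN_0$ is invertible on the harmonics of $g_n$, by $(\mathtt S)$. In particular
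\[
v_2=-\sum_{a,b\in S,\ a+b\ne0}\frac{T(a,b)}{6ab}\sqrt{I_aI_b}\;e_{\tl(a)+\tl(b)}.
\]
For $n=3$, by \eqref{cubes}, the only obstruction is the component of $g_3$ in $\cT_1$. For $j=j_i$, the coefficient of $e_{\tl(j)}$ in $g_3$ is $\ii j\sqrt{I_j}$ times
\[
\frac{\omega_i^0-j^3}{\e^2j}-\sum_{a\in S\setminus\{\pm j\}}\Big(\frac{Q(j,a)}2-\frac{|T(j,a)|^2}{3ja}\Big)I_a-\Big(\frac{Q(j,j)}2-\frac{|T(j,j)|^2}{6j^2}\Big)I_j .
\]
This vanishes by \eqref{G} and \eqref{freq}.
\end{proof}

\subsection{Non-degeneracy and generic sites}
For $l\in\Z^\nu$ and $j,k\in\Z$ put
\[
n_3:=\ob\cdot l-j^3+k^3,\qquad n_1:=\bj\cdot l-j+k,\qquad d_i:=l_ij_i+n_1\sr_i.
\]
Condition $(\mathtt A2)$ says that $(n_3,d)\ne0$ when $l\ne0$ and $j,k\notin S$. From the definitions,
\begin{gather}
\omega^0\cdot l-\varpi(j)+\varpi(k)=n_3+\e^2\,b\cdot\xi,\qquad b_i:=j_i\big(n_3(\mathsf Aj_i^2+\mathsf B)+\sD(j_i^2)d_i\big),\label{affine}\\
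\sum_id_i=j-k+n_1\Sigma_0,\qquad \sum_ij_i^2d_i=n_3+j^3-k^3+n_1\Sigma_1.\label{sums}
\end{gather}
We also note that $|j-k|^3\le4|j^3-k^3|$.

\begin{lem}\label{nondeg}
If $S$ is admissible, there is $c_0>0$ such that $\max(|n_3|,|b|)\ge c_0|l|$ for all $l\ne0$ and $j,k\in\Z\setminus S$.
\end{lem}
\begin{proof}
By $(\mathtt A1)$ it suffices to bound $|n_3|+|d|$ from below. Since $\Sigma_0\ne0$, \eqref{sums} gives
\[
|l|\lesssim|d|+|n_1|\lesssim|d|+|j-k|\lesssim|d|+|n_3|+|l|^{1/3}.
\]
This settles all large $l$. For each of the remaining $l$, either $|n_3|\ge1$, or $n_3=0$ and $j-k$ is bounded. In the second case $d$ takes finitely many values, and none of them is zero, by $(\mathtt A2)$.
\end{proof}

\begin{lem}\label{generic}
If the coefficients are non-resonant and not exceptional, a generic $S$ is admissible.
\end{lem}
\begin{proof}
For $|l|\in\{2,4\}$ the polynomial $\sum l_ij_i^3-(\sum l_ij_i)^3$ is not zero, so $(\mathtt S)$ is generic. For fixed $J_0$, the condition $\min j_i>J_0$ is generic too, by means of the polynomial $\prod_i\prod_{m=1}^{J_0}(j_i-m)$. We show that this condition implies $(\mathtt A1)$ and $(\mathtt A2)$ when $J_0$ is large.

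Since $\sD\not\equiv0$ and $\sr(\infty)\ne-1/\nu$, condition $(\mathtt A1)$ holds, and $|\Sigma_0|$ is bounded below independently of the sites. Suppose that $l\ne0$, $n_3=0$ and $d=0$. Then $n_1\ne0$ and $\sr\not\equiv0$. By \eqref{sums}, $j-k=-n_1\Sigma_0$ and $j^3-k^3=-n_1\Sigma_1$. Hence
\begin{equation}\label{key}
n_1^2\,|\Sigma_0|^3\le4|\Sigma_1|.
\end{equation}
Let $X:=\max j_i^2$. In the rest of this proof, constants do not depend on the sites.

Suppose that $\sr(\infty)$ is infinite. Then the $\sr_i$ are large and have the same sign, so $|\Sigma_0|\gtrsim X$ and $|\Sigma_1|\le2X|\Sigma_0|$. This contradicts \eqref{key}.

Suppose that $\sr(\infty)$ is finite. Then \eqref{key} gives $|n_1|\lesssim\sqrt X$, and $d=0$ shows that $n_1\sr(X)$ is an integer. If $\sr$ takes rational values at only finitely many integers, this is impossible for large $J_0$. Otherwise $\sr$ has rational coefficients, because the coefficients of its numerator and denominator solve a linear system over $\mathbb Q$. So $m\,\sr(\infty)\in\Z$ for some fixed integer $m\geq1$, and $\sr$ is not constant, since the coefficients are not exceptional. Then $mn_1(\sr(X)-\sr(\infty))$ is a non-zero integer of modulus $\lesssim X^{-1/2}$, a contradiction.
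\end{proof}

From now on $S$ is a fixed admissible set.

\section{Reduction of the linearized operator}
In this section $u=u^0+O(\e^2)$ and $\omega=\omega^0+O(\e^3)$. We do not assume that $F(u,\omega)=0$.

\subsection{A finite rank correction}
Put $\bt_i:=\e^{-1}\pa_{\ph_i}u=\pa_{\ph_i}v+O(\e)$. The vectors $\pa_{\ph_i}v$, $\pa_{\xi_i}v$ form a symplectic basis of $\cT_1$, with $\Omega(\pa_{\ph_i}v,\pa_{\xi_k}v)=\delta_{ik}$. Inverting the matrix $\Omega(\bt_i,\pa_{\xi_k}v)=\delta_{ik}+O(\e)$, we obtain real functions
\[
\bn_k=\pa_{\xi_k}v+O(\e)\qquad\text{with}\qquad\Omega(\bt_i,\bn_k)=\delta_{ik}\quad\text{for all }\ph.
\]
Let $(\lambda_1,\dots,\lambda_\nu):=(\Lambda,2\Lambda,\dots,\nu\Lambda)$, where the constant $\Lambda\ge1$ is fixed in Lemma \ref{start}. Define
\begin{equation}\label{K}
Kh:=\sum_i\lambda_i\big(\Omega(\bn_i,h)\,\bt_i+\Omega(\bt_i,h)\,\bn_i\big).
\end{equation}
The operator $K$ is real and $\Omega(Kg,h)+\Omega(g,Kh)=0$. Hence \eqref{cons} holds also for $L+\e^2K$. The value $K_0$ of $K$ at $\e=0$ vanishes on $H^s_\perp$, and
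\begin{equation}\label{K0}
K_0\sin(\ph_i+j_ix)=-\lambda_i\sin(\ph_i+j_ix),\qquad K_0\cos(\ph_i+j_ix)=\lambda_i\cos(\ph_i+j_ix).
\end{equation}

\subsection{Reduction up to a bounded remainder}
With $a_1,a_0$ as in \eqref{L}, define the following functions of $(u,\omega)$:
\begin{gather*}
\kappa_3:=M_x[a_1^{-1/3}]^{-3},\qquad J:=(\kappa_3/a_1)^{1/3},\qquad\beta:=\pa_x^{-1}(J-1),\\
b_1:=\Dw\beta+(a_1J_x)_x+a_0J,\qquad\kappa_1:=M_x[b_1J].
\end{gather*}
Since $M_x[J]=1$, we have $J=1+\beta_x$. Let $\alpha(\ph),p(\ph)$ be arbitrary small real functions, and let $m_3-1,m_1$ be small real numbers. Put
\begin{gather*}
\Gamma(\ph,x):=\big(\ph+\omega\alpha(\ph),\,x+\beta(\ph,x)+p(\ph)\big),\qquad\Psi h:=J\,(h\circ\Gamma),\qquad\rho:=1+\Dw\alpha,\\
\tilde b:=\big((b_1-\kappa_1)/\rho\big)\circ\Gamma^{-1},\qquad w:=-\frac{\pa_x^{-1}\tilde b}{3m_3},\qquad W:=I+\pi_0w\pa_x^{-1},\\
\cN:=\Dw+m_3\pa_x^3+m_1\pa_x,\qquad E_3:=\kappa_3-m_3\rho,\qquad E_1:=\kappa_1+\Dw p-m_1\rho.
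\end{gather*}
We have $\Psi\pa_xg=\pa_x(g\circ\Gamma)$. A change of variable in $x$ shows that $M_x[\tilde b]=0$ and that
\begin{equation}\label{sympl}
\Omega(\Psi g,\Psi h)(\ph)=\Omega(g,h)(\ph+\omega\alpha(\ph)).
\end{equation}

\begin{lem}\label{reg}
We have
\begin{equation}\label{conj}
(L+\e^2K)\Psi W=\rho\,\Psi W(\cN+R)+(E_3\Psi\pa_x^3+E_1\Psi\pa_x)W,
\end{equation}
where
\begin{equation}\label{R}
R:=W^{-1}\big(\pi_0(\cN w)\pa_x^{-1}+\pa_x\tilde b\,\pi_0w\pa_x^{-1}+\e^2\Psi^{-1}\rho^{-1}K\Psi W\big).
\end{equation}
In the norms $|\cdot|_s$, the operator $R$ depends tamely on $u,\omega,\alpha,p,m_3,m_1,\bt_i,\bn_i$.
\end{lem}
\begin{proof}
By \eqref{L}, $L\pa_x=\pa_xL'$ with $L':=\Dw+a_1\pa_x^3+(a_1)_x\pa_x^2+a_0\pa_x$. The chain rule gives
\[
L'(g\circ\Gamma)=\rho\,(\Dw g)\circ\Gamma+a_1J^3\,g_{xxx}\circ\Gamma+J^{-1}(a_1J^3)_x\,g_{xx}\circ\Gamma+(b_1+\Dw p)\,g_x\circ\Gamma.
\]
Here $a_1J^3=\kappa_3=m_3\rho+E_3$ does not depend on $x$, and $b_1+\Dw p=\rho\,(m_1+\tilde b\circ\Gamma)+E_1$. Applying $\pa_x$, we get
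\[
L\Psi=\rho\,\Psi(\cN+\pa_x\circ\tilde b)+E_3\Psi\pa_x^3+E_1\Psi\pa_x.
\]
Next, $[\cN,W]=3m_3\,\pa_x\circ w_x+\pi_0(\cN w)\pa_x^{-1}$ and $3m_3w_x=-\tilde b$. This proves \eqref{conj}.

The first two terms in \eqref{R} are tame by \eqref{op}. By \eqref{sympl}, $\Psi^{-1}\rho^{-1}K\Psi$ is the sum of the operators $\lambda_i\Psi^{-1}(\bt_i/\rho)\,\Omega(\Psi^{-1}\bn_i,\cdot)$ and of those with $\bt_i$ and $\bn_i$ exchanged. So it is tame as well.
\end{proof}

\subsection{Terms of order $\e$ and $\e^2$}
At $u=0$, the differentials of $a_1$ and $b_1$ with respect to $u$ take values in functions with zero $x$-average. So $\kappa_3-1$ and $\kappa_1$ vanish to second order in $u$. Since $u=\e v+O(\e^2)$, it follows that
\begin{equation}\label{kappa}
\kappa_3=m_3^0+O(\e^3),\qquad\kappa_1=m_1^0+O(\e^3),\qquad m_3^0:=1+\e^2\kappa_{3,2},\quad m_1^0:=\e^2\kappa_{1,2},
\end{equation}
where $\kappa_{3,2},\kappa_{1,2}$ are determined by $v$ alone.

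Now take $(u,\omega)=(u^0,\omega^0)$. For $n\le3$, the coefficient of $\e^n$ in each of $a_1,a_0,J,\beta,b_1,\kappa_3,\kappa_1$ lies in $\cT_n$. Indeed $f_{\geq6}$ does not contribute to it, and this property is preserved by products, derivatives, $\pa_x^{-1}$ and $M_x$.

An element of $\cT_2$ which is independent of $x$ is constant. Hence $m_3^0,m_1^0$ are constants. An element of $\cT_3$ which is independent of $x$ has only harmonics $l=\tl(a)+\tl(b)+\tl(c)$ with $a+b+c=0$, and for these $\ob\cdot l=3abc\ne0$. Hence, if $\kappa_{3,3},\kappa_{1,3}$ are the coefficients of $\e^3$ in $\kappa_3,\kappa_1$, we may define
\[
\alpha^0:=\e^3\mathcal D_{\ob}^{-1}\kappa_{3,3},\qquad p^0:=-\e^3\mathcal D_{\ob}^{-1}\kappa_{1,3}.
\]
At the point $(u^0,\omega^0,\alpha^0,p^0,m_3^0,m_1^0)$ we then have
\begin{equation}\label{E0}
E_3=O(\e^4),\qquad E_1=O(\e^4).
\end{equation}

For an operator $U(\ph)$ and a bounded constant diagonal operator $r=\operatorname{diag}(r_j)$, both complex, put
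\begin{equation}\label{E}
E:=(\cN+R)U-U(\cN+r),\qquad\mu_j:=-\ii m_3j^3+\ii m_1j+r_j,\quad\mu_0:=0.
\end{equation}
Thus $\cN+r=\Dw+\operatorname{diag}(\mu_j)$. We measure $r$ by $\sup_j|r_j|$, and $U$ by
\begin{equation}\label{Unorm}
\|U\|_s:=|U|_s+|[\pa_x^3,U]|_s.
\end{equation}
By the Leibniz rule, this norm satisfies the same product estimate as $|\cdot|_s$. It also satisfies \eqref{smooth}. With this choice, $E=[\cN,U]+RU-Ur$ is tame in the norms $|\cdot|_s$.

\begin{lem}\label{start}
Let $\Lambda$ be large enough. There are tame $U^0(\e,\xi)$ and $r^0(\e,\xi)$ such that $E=O(\e^3)$ at the point $Z^0:=(u^0,\omega^0,\alpha^0,p^0,m_3^0,m_1^0,U^0,r^0)$. Moreover:
\begin{itemize}
\item[(i)] $U^0=V_0+O(\e)$, where $V_0(\ph)$ is the identity on $H^s_\perp$ and an automorphism of $\operatorname{span}\{e^{\ii jx}:j\in S\}$.
\item[(ii)] At $Z^0$ we have $\mu_j=\e^2\zeta_j(\xi)$ for $j\in S$. The $\zeta_j$ are smooth, $|\re\zeta_j|\ge1$, and $|\re(\zeta_j-\zeta_k)|\ge1$ for $j\ne k$.
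\item[(iii)] At $Z^0$ we have $\mu_j=-\ii\varpi(j)$ for $j\notin S$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Averaging.} Expand $R=\e R_1+\e^2R_2+O(\e^3)$. For $n\le2$, the coefficients of $\e^n$ in $\tilde b$ and $w$ lie in $\cT_n$. So \eqref{R} and \eqref{K} show that $(R_n)_{jk}(l)$ vanishes unless
\[
l=\tl(a_1)+\dots+\tl(a_n),\qquad j-k=a_1+\dots+a_n\qquad\text{for some }a_i\in S.
\]
The operators $R_1$ and $R_2-K_0$ do not depend on $\Lambda$.

The map $[\cN_0,\cdot]$ multiplies the entry $(l,j,k)$ by $\ii n_3$. On the support of $R_1$ we have $n_3=-3jk(j-k)\ne0$, so we can solve $[\cN_0,V_1]+R_1=0$. Then we solve
\[
[\cN_0,V_2]+R_2+R_1V_1=Y,
\]
where $Y$ is the part of $R_2+R_1V_1$ on which $n_3=0$. On the supports of $V_1,V_2$, the quantities $l$ and $j-k$ are bounded, and $\langle j^3-k^3\rangle\lesssim|n_3|$. So $V_1,V_2$ have finite norms \eqref{Unorm}. With $V:=I+\e V_1+\e^2V_2$ we obtain
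\[
(\cN+R)V=V(\cN+\e^2Y)+O(\e^3).
\]
By \eqref{cubes}, a non-zero entry of $Y$ has either $l=0$ and $j=k$, or $j,k\in S$ and $l=\tl(j)-\tl(k)$. Hence $Y$ is constant and diagonal on $H^s_\perp$, and it preserves the $2\nu$-dimensional space $\cT_1$.

\emph{Tangential modes.} On $\cT_1$ we have $\cN+\e^2Y=\e^2(K_0+Y_1(\xi))$, where $Y_1$ is smooth and independent of $\Lambda$ and $\e$. By \eqref{K0}, $K_0/\Lambda$ is a fixed matrix with simple eigenvalues $\pm1,\dots,\pm\nu$. So, for large $\Lambda$, the matrix $K_0+Y_1$ has an eigenbasis $(g_j)_{j\in S}$, smooth in $\xi\in\cQ$, with eigenvalues $\zeta_j$ as in (ii).

Let $V_0e^{\ii jx}:=g_j$ for $j\in S$, and $V_0:=I$ on $H^s_\perp$. Then $(\cN+\e^2Y)V_0=V_0(\cN+r^0)$, where $r_j^0$ is determined by (ii) for $j\in S$, and $r_j^0=\e^2Y_{jj}(0)$ otherwise. We take $U^0:=VV_0$.

\emph{Normal modes.} Fix $j\notin S$, $j\ne0$. By construction $\mu_j=-\ii j^3+\e^2\mu_{j,2}$, with $\mu_{j,2}$ independent of $\e$. Consider
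\[
h:=\Psi WU^0e^{\ii jx}=e^{\ii jx}+\e h_1+\e^2h_2+O(\e^3).
\]
Since $Kh=O(\e)$ and $\rho=1+O(\e^3)$, \eqref{conj} gives $Lh=\mu_jh+O(\e^3)$. No uniformity in $j$ is needed here. At order $\e$, this equation shows that the coefficient of $e_{\tl(a)}e^{\ii jx}$ in $h_1$ is $-T(j,a)\sqrt{I_a}/(3ja)$. At order $\e^2$, the coefficient of $e^{\ii jx}$ gives
\[
\mu_{j,2}=-\ii j\sum_{a\in S}\Big(\frac{Q(j,a)}2-\frac{|T(j,a)|^2}{3ja}\Big)I_a=-\ii j\sum_{a\in S^+}G(j,a)I_a.
\]
This is (iii).
\end{proof}

\section{The nonlinear functional setting}
The unknown is $z=(u',\omega',\alpha',p',m_3',m_1',U',r')$, where
\begin{equation}\label{scale}
(u,\omega,\alpha,p,m_3,m_1,U,r)=Z^0+(\e^2u',\ \e^3\omega',\ \e\alpha',\ \e p',\ \e^3m_3',\ \e^3m_1',\ U',\ \e^2r').
\end{equation}
The first six components are real, and $M_x[u']=0$. The norm $\|z\|_s$ is the sum of the norms of the components, and $\Pi_N$ acts as the identity on $\omega',m_3',m_1',r'$. We look for zeros of
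\[
\cF(z)=(\cF_1,\cF_2,\cF_3,\cF_4):=(\e^{-4}F,\ \e^{-3}E_3,\ \e^{-3}E_1,\ \e^{-2}E),
\]
where the last component is measured in $|\cdot|_s$. From now on, differentials are taken with respect to $z$.

\begin{lem}\label{Fest}
There are $\sigma$ and $c>0$ such that, for small $\e$, for families with $\|z\|_\sigma,\|h\|_\sigma\le c$, and for $s\le q-\sigma$,
\begin{gather*}
\|\cF(0)\|_0\lesssim\e,\qquad\|\cF(z)\|_s\lesssim\e^{-4}(1+\|z\|_{s+\sigma}),\qquad\|d\cF(z)h\|_0\lesssim\e^{-4}\|h\|_\sigma,\\
\|\cF(z+h)-\cF(z)-d\cF(z)h\|_0\lesssim\|h\|_\sigma^2.
\end{gather*}
\end{lem}
\begin{proof}
The first bound follows from Lemma \ref{approx}, \eqref{E0} and Lemma \ref{start}. The next two hold because $\e^4\cF$ is tame. For the last one, it suffices to show that $\cF$ is the sum of a map which is affine in $z$ and a tame map.

For $\cF_1$ this is Taylor's formula, since the increments of $u$ and $\omega$ carry at least a factor $\e^2$. For $\cF_2$ and $\cF_3$ we use \eqref{kappa}, and we note that the terms of $m_3\rho$, $m_1\rho$ and $\Dw p$ which are nonlinear in $z$ are $O(\e^4)$.

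For $\cF_4$, note that the first two terms in \eqref{R} vanish when $u=0$. Moreover $u=\e v+O(\e^2)$, and at $\e=0$ the variables $\omega,\alpha,p,m_3,m_1$ do not depend on $z$. Therefore
\begin{equation}\label{R1}
R=\e R_1+O(\e^2),\qquad\text{with $R_1$ independent of $z$.}
\end{equation}
By \eqref{scale} and \eqref{R1}, $E=[\cN,U]+RU-Ur$ is affine in $z$ up to $O(\e^2)$.
\end{proof}

Fix $\tau:=\nu+2$. Given a Lipschitz family $z$ on a closed set $\cO\subset\cQ$ and $\gamma\in(0,1)$, let $\cO_\gamma(z)$ be the closed set of those $\xi\in\cO$ for which
\begin{equation}\label{Mel}
|\ii\omega\cdot l+\mu_j-\mu_k|\ge\e^2\gamma\,\frac{\langle j^3-k^3\rangle}{\langle l\rangle^{\tau}}\qquad\text{for all }l\in\Z^\nu,\ j,k\in\Z\text{ with }(l,j-k)\ne0.
\end{equation}
The case $j=k$ says that $\omega$ is diophantine. The case $k=0$ is the first Melnikov condition.

\begin{teor}\label{zero}
Let $s\in\mathbb N$, and let $q$ be large in terms of $\nu$ and $s$. For small $\e$ there are a closed set $\mathcal C_\e\subset\cQ$ and a Lipschitz family $z$ on $\mathcal C_\e$ such that $\cF(z)=0$, $\|z\|_s\le\e^{1/3}$, and \eqref{Mel} holds for some $\gamma=\gamma(\e)>0$. Moreover $|\cQ\setminus\mathcal C_\e|\to0$ as $\e\to0$.
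\end{teor}
This theorem is proved in the next two sections.

\section{Approximate inverse}
\begin{prop}\label{newton}
There are $\sigma$ and $c>0$ with the following property. Let $\e$ be small, and let $z$ be a family on $\cO$ with all norms finite and $\|z\|_\sigma\le c$. Then there is a family $\hat z$ on $\cO_\gamma(z)$ such that, for $s\le q-\sigma$,
\begin{gather}
\|\hat z\|_0\lesssim\gamma^{-\sigma}\|\cF(z)\|_\sigma,\qquad\|\hat z\|_s\lesssim\e^{-4}\gamma^{-\sigma}(1+\|z\|_{s+\sigma}),\label{N1}\\
\|\cF(z)+d\cF(z)\hat z\|_0\lesssim\gamma^{-\sigma}\|\cF(z)\|_\sigma^2.\label{N2}
\end{gather}
\end{prop}
\begin{proof}
Write $\cF=\cF(z)$, $\bD:=\e^{-2}\Dw$, $\bL:=\e^{-2}L$ and $\hat z=(\hat u,\hat\omega,\hat\alpha,\hat p,\hat m_3,\hat m_1,\hat U,\hat r)$. The number $\sigma$ will increase finitely many times.

By \eqref{freq}, \eqref{scale} and Lemma \ref{start}, the divisor $\Delta:=\e^{-2}(\ii\omega\cdot l+\mu_j-\mu_k)$ has Lipschitz constant $\lesssim\langle l\rangle\langle j^3-k^3\rangle$. So, on $\cO_\gamma(z)$,
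\begin{equation}\label{div}
\langle j^3-k^3\rangle/\Delta\quad\text{has Lipschitz norm}\ \lesssim\gamma^{-2}\langle l\rangle^{2\tau+1}.
\end{equation}
It follows that $\e^2(\cN+r)^{-1}$, and $\bD^{-1}$ on functions of $\ph$ with zero average, lose at most $2\tau+1$ derivatives and a factor $\gamma^{-2}$, uniformly in $\e$. The same holds for $(\bD+\lambda_i)^{-1}$, whose divisors have modulus at least $1$.

We say that a quantity $g$ is of \emph{first order} if
\begin{equation}\label{first}
\|g\|_s\lesssim\gamma^{-\sigma}\big(\|\cF\|_{s+\sigma}+\|z\|_{s+\sigma}\|\cF\|_\sigma\big),\qquad s\le q-\sigma.
\end{equation}
We say that it is of \emph{second order} if $\|g\|_s\lesssim\gamma^{-\sigma}\|\cF\|_{s+\sigma}^2$ whenever $\|z\|_{s+\sigma}\le1$. Both classes are preserved by the three inverses above and by tame linear maps. A tame bilinear expression in two quantities of first order is of second order. We write $\approx$ for equality up to a quantity of second order.

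We shall find $\hat z$ of first order with $d\cF\hat z\approx-\cF$. This gives \eqref{N2}. Together with Lemma \ref{Fest}, it also gives \eqref{N1}, after enlarging $\sigma$.

\medskip\noindent\textbf{Step one: inversion of $\bL+K$.} Put $\cP:=\Psi WU$. Both $\cP$ and $\cP^{-1}$ act tamely. By \eqref{conj} and \eqref{E},
\begin{equation}\label{full}
(\bL+K)\cP=\e^{-2}\rho\,\cP(\cN+r)+\rho\,\Psi W\cF_4+\e(\cF_2\Psi\pa_x^3+\cF_3\Psi\pa_x)WU.
\end{equation}
Let $g$ be real and of first order. Then $h:=\re\big(\cP\,\e^2(\cN+r)^{-1}\cP^{-1}\rho^{-1}g\big)$ is of first order. Since $\bL+K$ is real, \eqref{full} gives $(\bL+K)h\approx g$.

\medskip\noindent\textbf{Step two: the torus and its frequency.} We have $d\cF_1\hat z=\bL\hat u+\sum\hat\omega_i\bt_i$. By Lemma \ref{ham}, the quantities
\begin{equation}\label{iso}
\bL\bt_i=\e\,\pa_{\ph_i}\cF_1,\qquad\Omega(\bt_i,\bt_k)=\bD^{-1}\big(\Omega(\bL\bt_i,\bt_k)+\Omega(\bt_i,\bL\bt_k)\big)
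\end{equation}
are of first order. By \eqref{cons} and \eqref{K}, for every $h$,
\begin{equation}\label{action}
\Omega(\bt_i,(\bL+K)h)=(\bD+\lambda_i)\Omega(\bt_i,h)-\Omega(\bL\bt_i,h)+\sum_k\lambda_k\Omega(\bt_i,\bt_k)\Omega(\bn_k,h).
\end{equation}
Lemma \ref{ham} allows us to define $y_i:=-\bD^{-1}\Omega(\bt_i,\cF_1)$. Step one gives a real $h$ of first order with
\begin{equation}\label{heq}
(\bL+K)h\approx-\cF_1+\sum_i\lambda_iy_i\bn_i.
\end{equation}
Apply $\Omega(\bt_i,\cdot)$ to \eqref{heq} and use \eqref{action}. We get $(\bD+\lambda_i)\Omega(\bt_i,h)\approx(\bD+\lambda_i)y_i$, and hence $\Omega(\bt_i,h)\approx y_i$. So the terms along the $\bn_i$ cancel in \eqref{heq}, and
\[
\bL h+\sum_i\lambda_i\Omega(\bn_i,h)\,\bt_i\approx-\cF_1.
\]
Let $\hat\omega_i$ be the average of $\lambda_i\Omega(\bn_i,h)$, and put
\[
\theta_i:=\bD^{-1}\big(\lambda_i\Omega(\bn_i,h)-\hat\omega_i\big),\qquad\hat u:=h+\sum_i\theta_i\bt_i.
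\]
Since $\bL(\theta_i\bt_i)\approx(\bD\theta_i)\bt_i$, we conclude that $d\cF_1\hat z\approx-\cF_1$.

\medskip\noindent\textbf{Step three: the diffeomorphism.} By \eqref{kappa} and \eqref{scale},
\[
d\cF_2\hat z=-\rho\,\hat m_3-m_3\bD\hat\alpha+B_2[\hat u,\hat\omega],\qquad
d\cF_3\hat z=-\rho\,\hat m_1+\bD\hat p+B_3[\hat u,\hat\omega,\hat\alpha],
\]
where $B_2,B_3$ are linear and tame. For $B_3$ we used $m_1=O(\e^2)$. Since $\rho$ has average $1$, we can solve $d\cF_2\hat z=-\cF_2$ and then $d\cF_3\hat z=-\cF_3$ exactly. The averages of these equations determine $\hat m_3,\hat m_1$, and $\bD^{-1}$ gives $\hat\alpha,\hat p$. All four are real and of first order.

\medskip\noindent\textbf{Step four: the diagonalization.} Write $\hat U=UX$. From \eqref{E},
\[
d\cF_4\hat z=U\big(\e^{-2}[\cN+r,X]-\hat r\big)+\cF_4X+B_4,\qquad B_4:=\e^{-2}\big([d\cN\hat z,U]+(dR\,\hat z)U\big).
\]
The term $B_4$ involves only the components of $\hat z$ already found. It is of first order, by \eqref{Unorm}, \eqref{scale} and \eqref{R1}. Put $A:=U^{-1}(\cF_4+B_4)$ and
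\[
\hat r_j:=A_{jj}(0),\qquad X_{jj}(0):=0,\qquad X_{jk}(l):=-A_{jk}(l)/\Delta\quad\text{for }(l,j-k)\ne0.
\]
By \eqref{div}, both $X$ and $[\pa_x^3,X]$ are of first order. So $\hat U$ is of first order in the norm \eqref{Unorm}. Finally, $\cF_4+d\cF_4\hat z=\cF_4X\approx0$.
\end{proof}

\section{The Nash-Moser iteration}
\subsection{Measure estimates}
\begin{lem}\label{measure}
If $\e$ and the Lipschitz norm $\|z\|_0$ are small enough, then $|\cO\setminus\cO_\gamma(z)|\lesssim\gamma$.
\end{lem}
\begin{proof}
We may assume that $\gamma$ is small. If $|j^3-k^3|\ge C\langle l\rangle$ with $C$ large, the left side of \eqref{Mel} is at least $|j^3-k^3|/2$, and \eqref{Mel} holds. So we assume $\langle j^3-k^3\rangle\lesssim\langle l\rangle$. The right side of \eqref{Mel} is then $\lesssim\e^2\gamma\langle l\rangle^{1-\tau}$.

All the cases $j=k$ reduce to $j=k=0$. For $j\ne k$ we have $j^2+k^2\le2|j^3-k^3|$. Hence, for each $l$, the number of pairs to consider is $\lesssim\langle l\rangle$.

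If $j\ne k$ and at least one of them lies in $S$, then $|\re(\mu_j-\mu_k)|\ge\e^2/2$ by Lemma \ref{start}(ii)-(iii), and \eqref{Mel} holds. If $j,k\notin S$, then \eqref{affine}, \eqref{scale} and Lemma \ref{start}(iii) give
\[
\operatorname{Im}(\ii\omega\cdot l+\mu_j-\mu_k)=n_3+\e^2\big(b\cdot\xi+g(\xi)\big).
\]
Here $|b|\lesssim\langle l\rangle$, and $g$ has Lipschitz norm $\lesssim\|z\|_0\langle l\rangle$. If $l=0$ or $|n_3|\ge c_0|l|$, this expression has modulus at least $1/2$, and again \eqref{Mel} holds.

In the remaining case $|b|\ge c_0|l|$, by Lemma \ref{nondeg}. On each line parallel to $b$, the difference quotients of $b\cdot\xi+g$ between points of $\cO$ are then $\gtrsim|l|$. By Fubini's theorem, \eqref{Mel} fails on a set of measure $\lesssim\gamma\langle l\rangle^{-\tau}$. The total measure removed is $\lesssim\gamma\sum_l\langle l\rangle^{1-\tau}\lesssim\gamma$.
\end{proof}

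\subsection{Proof of Theorem \ref{zero}}
Fix an integer $\sigma\ge s$ for which Lemma \ref{Fest} and Proposition \ref{newton} hold. Put
\[
a:=13\sigma,\qquad s_1:=35a+2\sigma,\qquad N_0:=\e^{-1/(2a)},\qquad N_{n+1}:=N_n^{3/2},
\]
and assume $q\ge s_1$. Start from $z_0:=0$ on $\cO_0:=\cQ$. Given $z_n$ on $\cO_n$, apply Proposition \ref{newton} with $\gamma=1/N_n$, and define
\[
\cO_{n+1}:=(\cO_n)_{1/N_n}(z_n),\qquad z_{n+1}:=z_n+\Pi_{N_n}\hat z_n.
\]
We claim that, for small $\e$ and all $n$,
\begin{equation}\label{ind}
\|\cF(z_n)\|_0\le N_n^{-a},\qquad1+\|z_n\|_{s_1}\le N_n^{17a},\qquad\|z_{n+1}-z_n\|_\sigma\lesssim N_n^{-10\sigma}.
\end{equation}
The first two bounds hold for $n=0$, because $N_0^{-a}=\e^{1/2}$. Suppose that they hold at step $n$, and that the third holds at all earlier steps. Then $\|z_n\|_\sigma\lesssim N_0^{-10\sigma}=\e^{5/13}$, so Proposition \ref{newton} applies.

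Write $N=N_n$ and note that $\e^{-4}\le N^{8a}$. By \eqref{smooth} and Lemma \ref{Fest},
\[
\|\cF(z_n)\|_\sigma\le N^\sigma\|\cF(z_n)\|_0+N^{-35a}\|\cF(z_n)\|_{s_1-\sigma}\lesssim N^{\sigma-a}+N^{-10a}\lesssim N^{\sigma-a}.
\]
Hence \eqref{N1} gives
\[
\|\Pi_N\hat z_n\|_\sigma\lesssim N^{3\sigma-a}=N^{-10\sigma},\qquad\|\hat z_n\|_{s_1-\sigma}\lesssim N^{25a+\sigma}.
\]
The first of these is the third bound in \eqref{ind}. The second gives $1+\|z_{n+1}\|_{s_1}\lesssim N^{25a+2\sigma}$. By \eqref{N2} and Lemma \ref{Fest},
\begin{align*}
\|\cF(z_{n+1})\|_0&\lesssim N^\sigma\|\cF(z_n)\|_\sigma^2+N^{8a}\|(I-\Pi_N)\hat z_n\|_\sigma+\|\Pi_N\hat z_n\|_\sigma^2\\
&\lesssim N^{3\sigma-2a}+N^{\sigma-2a}+N^{6\sigma-2a}.
\end{align*}
We have $25a+2\sigma<\frac32\cdot17a$ and $6\sigma-2a<-\frac32a$. So the constants are absorbed when $N_0$ is large, and \eqref{ind} follows.

On $\cO_\infty:=\bigcap\cO_n$, the sequence $z_n$ converges in $\|\cdot\|_\sigma$ to a Lipschitz family $z$ with $\cF(z)=0$ and $\|z\|_\sigma\le\e^{1/3}$. Put $\mathcal C_\e:=(\cO_\infty)_{1/N_0}(z)$. By Lemma \ref{measure}, $|\cQ\setminus\mathcal C_\e|\lesssim\sum_nN_n^{-1}\lesssim N_0^{-1}$, which tends to $0$ with $\e$. \qed

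\subsection{Linear stability}
Let $z$ be given by Theorem \ref{zero}, applied with $s$ increased by a large constant depending on $\nu$. Then \eqref{iso} gives $L\bt_i=0$ and $\Omega(\bt_i,\bt_k)=0$. The identities \eqref{full} and \eqref{action} become
\begin{equation}\label{exact}
(L+\e^2K)\cP=\rho\,\cP(\cN+r),\qquad\Omega(\bt_i,(\bL+K)h)=(\bD+\lambda_i)\Omega(\bt_i,h).
\end{equation}
For $j\notin S$, $j\ne0$, put $\psi_j:=\cP e^{\ii jx}$. Then $(L+\e^2K)\psi_j=\rho\mu_j\psi_j$.

\medskip\noindent\textbf{The normal exponents are imaginary.} Let $g:=WUe^{\ii jx}=\sum_mg_m(\ph)e^{\ii mx}$. The norm $|WU-V_0|_1$ is small, $V_0e^{\ii jx}=e^{\ii jx}$, and $|j/m|\le1+|j-m|$. Therefore
\[
-\ii j\,\Omega(\bar g,g)=\sum_m\frac jm|g_m|^2\ge\frac12,
\]
uniformly in $j$ and $\ph$. By \eqref{sympl}, also $\chi:=-\ii j\,\Omega(\bar\psi_j,\psi_j)\ge1/2$. The identity \eqref{cons} for the real operator $L+\e^2K$ gives $\Dw\chi=2(\re\mu_j)\rho\chi$. Averaging in $\ph$, we get $\re\mu_j=0$.

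\medskip\noindent\textbf{The coordinates.} By \eqref{exact}, the function $\eta:=\Omega(\bt_i,\psi_j)$ solves $(\bD+\lambda_i)\eta=\e^{-2}\rho\mu_j\eta$. Multiply by $\bar\eta$, average, and take the real part. This gives $\eta=0$.

By \eqref{exact} and \eqref{Mel}, we can solve $(\bL+K)\bn_m^*=\lambda_m\bn_m$. The second identity in \eqref{exact} then gives $\Omega(\bt_i,\bn_m^*)=\delta_{im}$. Inserting these two facts in \eqref{K}, we obtain
\begin{equation}\label{frame}
L\psi_j=\rho\mu_j\psi_j-\e^2\sum_i\lambda_i\Omega(\bn_i,\psi_j)\bt_i,\qquad L\bn_m^*=-\e^2\sum_i\lambda_i\Omega(\bn_i,\bn_m^*)\bt_i.
\end{equation}

For $k$ independent of $\ph$, write $(\cP k)(\ph)=P(\ph)k$. By \eqref{op} and the definition of $\Psi$, the operators $P(\ph)^{\pm1}$ are uniformly bounded on $H_0^s$. Consider the map
\[
\mathbb C^\nu\times\mathbb C^\nu\times H^s_\perp\ni(\theta,y,k)\longmapsto\theta\cdot\bt+y\cdot\bn+Pk\in H^s_0 .
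\]
Its composition with $P^{-1}$ tends in norm, as $\e\to0$, to the isomorphism $V_0^{-1}(\theta\cdot\pa_\ph v+y\cdot\pa_\xi v)+k$. So it is an isomorphism, uniformly in $\ph$, and its coordinate $y_i$ is the functional $\Omega(\bt_i,\cdot)$. Each $\bn_m^*-\bn_m$ has $y=0$. Hence
\[
h=\theta\cdot\bt+y\cdot\bn^*+Pk
\]
also defines coordinates on $H_0^s$, which differ from the previous ones by a bounded triangular change. By $L\bt_i=0$ and \eqref{frame}, in these coordinates the linearized equation along $\ph=\omega t$ is
\[
\dot\theta_i=\e^2\lambda_i\,\Omega(\bn_i,\,y\cdot\bn^*+Pk),\qquad\dot y=0,\qquad\dot k_j+\rho(\omega t)\mu_jk_j=0.
\]
This is linear stability in the sense of Definition \ref{stable}.

\medskip\noindent\textbf{Conclusion of the proof of Theorems \ref{adm} and \ref{main}.} For $\xi\in\mathcal C_\e$ we have found a linearly stable solution $u(\omega t,x)$ of \eqref{KdV}, with $\omega$ diophantine and
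\[
\|u-\e v\|_s\le C_\delta\e^2,\qquad|\omega-\omega^0|\le C_\delta\e^3.
\]
The required regularity $q$ does not depend on $\delta$. Take $\e_n=2^{-n}$. Let $\delta_n\to0$ so slowly that, for large $n$, the construction applies to $(\e_n,\delta_n)$, with $C_{\delta_n}\e_n\to0$ and $|[0,1]^\nu\setminus\mathcal C_{\e_n}|\to0$.

In the original amplitudes, keep the part of $\e_n^2\mathcal C_{\e_n}$ which lies in the shell $\e_{n+1}^2<\max_i\xi_i\le\e_n^2$. Its relative measure in that shell tends to $1$. So the union of these sets has density $1$ at the origin of $\R^\nu_+$. On this union \eqref{sol} holds, by the bounds above and \eqref{freq}. This proves Theorem \ref{adm}, and Lemma \ref{generic} then gives Theorem \ref{main}. \qed

\end{document}
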